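\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha_{\mathrm{loc}}}
\newcommand{\ag}{\alpha_{\mathrm{gl}}}
\DeclareMathOperator{\re}{Re}

\keywords{Fractional semi-linear wave equations, Dirichlet forms, critical order, global solutions for large data}

\begin{document}

\title[Critical orders for super-diffusive equations]{Global well-posedness and critical orders for semi-linear super-diffusive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

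\begin{abstract}
We study the Cauchy problem
\[
\mathbb{D}_t^\alpha u+Au=f(u),\qquad u(0)=u_0,\quad u'(0)=u_1,\qquad 1<\alpha<2,
\]
where $A$ is the operator of a Dirichlet form satisfying a Sobolev inequality of dimension $d>2$. If $\alpha d\,(1-\sin\frac{\pi\alpha}{2})<4$, bounded local solutions exist for every $f\in C^1(\R)$, and this threshold is sharp in the class of such operators. If $f'$ is bounded from above and $(d-2)(1-\sin\frac{\pi\alpha}{2})<\frac4\alpha-2$, the solutions are global for data of any size, with no growth condition on $f$. For the remaining orders we obtain global well-posedness in an explicit range of energy-supercritical powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with local and global solutions of the super-diffusive equation
\begin{equation}\label{EQ}
\begin{cases}
\mathbb{D}_t^\alpha u+Au=f(u)&\text{in }X\times(0,T),\\
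u(\cdot,0)=u_0,\quad \partial_tu(\cdot,0)=u_1&\text{in }X.
\end{cases}
\end{equation}
Here $1<\alpha<2$, $f\in C^1(\R)$, and the Caputo derivative is understood as
\[
\mathbb{D}_t^\alpha u(t)=\frac1{\Gamma(2-\alpha)}\,\partial_t^2\int_0^t(t-\tau)^{1-\alpha}\big(u(\tau)-u_0-\tau u_1\big)\,d\tau .
\]
The operator $A$ comes from a Dirichlet form whose domain is embedded in $L^{2q_A}(X)$, and we put $\theta:=q_A/(2(q_A-1))$. A second order elliptic operator in dimension $d\ge3$ has $\theta=d/4$.

This framework is due to Alvarez, Gal, Keyantuo and Warma. Their main result \cite[Theorem 4.4]{AGKW} gives a unique local weak solution for $u_0\in D(A^{1/\alpha})$ and $u_1\in L^2(X)$. No growth condition is needed below the critical order $\alpha_0=1/\theta$, a range which is empty when $\theta\ge1$. Above $\alpha_0$, the function $f$ may grow like $|u|^r$ with $r=\alpha\theta/(\alpha\theta-1)$. They leave open the existence of global solutions for arbitrary data. The same question was raised by Kian and Yamamoto \cite{KY}, who pointed to the lack of a suitable energy.

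Operators without compact resolvent were later treated in \cite{AGKW2}. For the Dirichlet Laplacian, a local theory in Lebesgue spaces was developed in \cite{AS} and carried to the critical exponent in \cite{CCA}. Global solutions for small data are found in \cite{DEP,CCA}. As far as we know, the global statements in these works are continuation criteria or require small data. The two limiting orders behave very differently. For $\alpha=1$, the maximum principle gives global solutions for every nonincreasing $f$. For $\alpha=2$, solutions can blow up even when $f$ is a defocusing power \cite{CIP,SWZ}.

Let $\ag$ and $\al$ be the roots in $(1,2)$ of, respectively,
\begin{equation}\label{orders}
\Big(\theta-\frac12\Big)\Big(1-\sin\frac{\pi\alpha}2\Big)=\frac1\alpha-\frac12,
\qquad\qquad
\theta\Big(1-\sin\frac{\pi\alpha}2\Big)=\frac1\alpha .
\end{equation}
Then $\max\{1,\alpha_0\}<\ag<\al<2$. Our contributions are the following.

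\begin{itemize}
\item We extend the local theorem of \cite{AGKW} from $L^2$ to $L^p$ for $1-2/p<\sin(\pi\alpha/2)$, with a larger growth exponent already when $p=2$ (Theorem \ref{T-loc}). For bounded data, the critical order $\alpha_0$ is thereby replaced by $\al$. No larger order is possible (Theorem \ref{T-sharp}).

\item When $f'$ is bounded from above, we obtain global solutions for large data (Theorem \ref{T-glob}). For $p=2$ this holds in the whole range of the local theorem. For bounded data and $\alpha<\ag$ it holds \emph{with no growth condition, in every dimension}. For example, $\alpha_0=4/3$ and $\ag>1.63$ when $d=3$. When $d=4$, the growth-free range of \cite{AGKW} is empty, while $\ag>1.52$.
\end{itemize}

The local theorem is a standard contraction argument, close to those of \cite{AGKW,KY,AS}, combined with the sector of analyticity found by Liskevich and Perelmuter \cite{LP}. The main work is the global estimate. We apply a time derivative of order $\mu<2-\alpha$ to the equation. We then test with $N^{p-2}\partial_tu$, where $N(x)$ is a Hilbert norm of the \emph{whole trajectory} $u(x,\cdot)$. The weight does not depend on time, so the nonlinear term has a sign by convexity. This sign is an instance of the multiplier inequalities of Zames and Falb \cite{ZF}. The term containing $A$ has a sign by a Hilbert-valued version of the computation behind \cite{LP}; see also \cite{CM}. A maximum principle finally turns the resulting regularity in time into integrability in space.

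Section \ref{S-frame} fixes the framework and Section \ref{S-lin} treats the linear problem. The main results are stated in Section \ref{S-main}. Section \ref{S-ex} contains examples and says what remains open. The proofs occupy Sections \ref{S-loc}--\ref{S-sharp}.

\section{Functional framework}\label{S-frame}

\subsection{Energy forms and Markovian semigroups}

Let $X$ be a relatively compact metric space with a finite Radon measure $m$ of full support. We write $L^p=L^p(X,m)$, with norm $\|\cdot\|_p$, and $(\cdot,\cdot)$ for the inner product of $L^2$. Let $(\E,V_{1/2})$ be a symmetric Dirichlet form on $L^2$ with associated operator $A$. Throughout we make the assumption of \cite{AGKW}:

\begin{itemize}
\item[(\textbf{HA})] $V_{1/2}$ is compactly embedded in $L^2$, and $\|v\|_{2q_A}^2\le C\E(v,v)$ on $V_{1/2}$ for some $q_A\in(1,\infty)$.
\end{itemize}

In particular $\theta>1/2$ and the first eigenvalue is positive. The latter can always be arranged by adding $u$ to both sides of \eqref{EQ}, which does not affect our hypotheses on $f$.

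The operators $e^{-tA}$ are positive contractions on every $L^p$. By \cite[Theorem 2.4.2]{Dav} and interpolation,
\begin{equation}\label{ultra}
\|e^{-tA}\|_{p\to Q}\le Ct^{-2\theta(1/p-1/Q)},\qquad t>0,\quad 1\le p\le Q\le\infty .
\end{equation}
Hence the positive contractions $R_\nu:=(I+\nu A)^{-1}=\int_0^\infty e^{-t}e^{-t\nu A}dt$ satisfy
\begin{equation}\label{res}
\|R_\nu\|_{p\to Q}\le C\nu^{-2\theta(1/p-1/Q)}\qquad\text{if }0\le 2\theta(1/p-1/Q)<1 .
\end{equation}

Let $2\le p<\infty$. By \cite{LP}, the semigroup is holomorphic and contractive on $L^p$ in the sector $|\arg t|<\arccos(1-2/p)$. Thus the realization $A_p$ of $A$ in $L^p$ is sectorial of angle $\arcsin(1-2/p)$. It is invertible, since the semigroup decays exponentially. Let $V_{s,p}:=D(A_p^s)$, with norm $\|A^sv\|_p$, and $V_s:=V_{s,2}$. Then $\|A^se^{-tA}\|_{p\to p}\le Ct^{-s}$. The formula $A^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tA}dt$ and \eqref{ultra} give
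\begin{equation}\label{emb}
V_{s,p}\hookrightarrow L^Q\qquad\text{if }p\le Q\le\infty\text{ and }s>2\theta(1/p-1/Q).
\end{equation}

For $\delta>0$ put $A^{(\delta)}:=\delta^{-1}(I-e^{-\delta A})$. By \eqref{ultra}, $e^{-\delta A}$ has a bounded symmetric kernel $k_\delta\ge0$. Therefore
\begin{equation}\label{jump}
\begin{split}
(A^{(\delta)}v,w)={}&\frac1{2\delta}\iint\big(v(x)-v(y)\big)\big(w(x)-w(y)\big)k_\delta(x,y)\,dm(x)\,dm(y)\\
&+\frac1\delta\int vw\,(1-e^{-\delta A}1)\,dm .
\end{split}
\end{equation}
By the spectral theorem, $(A^{(\delta)}v,v)$ increases to $\E(v,v)$ as $\delta\downarrow0$, the limit being infinite if $v\notin V_{1/2}$.

We call $\cN\in L^2$ \emph{excessive} if $\cN\ge0$ and $e^{-tA}\cN\le\cN$ for all $t>0$. In that case $R_\nu\cN\le\cN$. The next facts belong to classical potential theory (see \cite{FOT}).

\begin{lemma}\label{L-exc}
\emph{(a)} Let $p\ge2$, $N\ge0$ and $N^{p/2}\in V_{1/2}$. Then there is an excessive $\cN\ge N$ with $\|\cN\|_{pq_A}^p\le C\E(N^{p/2},N^{p/2})$.

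\emph{(b)} Let $\cN$ be excessive, $U\in D(A)$, $\nu>0$ and $0\le G\in L^2$. If $U+\nu AU\le G$ a.e. on $\{U>\cN\}$, then $U\le\cN+R_\nu G$.
\end{lemma}

\begin{proof}
(a) Let $v$ minimize $\E(v,v)$ over the closed convex set $\{v\in V_{1/2}:v\ge N^{p/2}\}$. Then $\E(v,\varphi)\ge0$ for $0\le\varphi\in V_{1/2}$. Taking $\varphi=\int_0^te^{-\tau A}g\,d\tau$ with $g\ge0$, we find $e^{-tA}v\le v$. Put $\cN=v^{2/p}$. H\"older's inequality gives $e^{-tA}\cN\le(e^{-tA}v)^{2/p}\le\cN$, and (\textbf{HA}) gives the bound.

(b) Put $Z=U-R_\nu G$ and $y=(Z-\cN)_+$. On $\{y>0\}$ we have $U>\cN$, so $Z+\nu AZ\le0$ there. Both $(A^{(\delta)}(Z-\cN),y)$ and $(A^{(\delta)}\cN,y)$ are nonnegative. Adding them and letting $\delta\to0$ gives $(AZ,y)\ge0$. Hence $\|y\|_2^2\le(Z,y)\le0$.
\end{proof}

\subsection{Mittag-Leffler operators}

From now on
\[
\gamma:=\frac1\alpha,\qquad p_\alpha:=\frac{2}{1-\sin(\pi\alpha/2)}>2 .
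\]
For $\beta>0$ let $S_\beta(t):=t^{\beta-1}E_{\alpha,\beta}(-t^\alpha A)$, where $E_{\alpha,\beta}$ is the Mittag-Leffler function. Its Laplace transform is $z^{\alpha-\beta}(z^\alpha+A)^{-1}$. Moreover $S_1'=-AS_\alpha$, $S_2'=S_1$ and $S_\alpha'=S_{\alpha-1}$ (see \cite{Po}).

Let $2\le p<p_\alpha$. This means that $\arcsin(1-2/p)<\pi-\pi\alpha/2$. Hence there is $\vartheta>\pi/2$ such that
\[
\|A^s(z^\alpha+A)^{-1}\|_{p\to p}\le C|z|^{\alpha(s-1)},\qquad|\arg z|\le\vartheta,\quad0\le s\le1 .
\]
We invert the Laplace transform along the rays $\arg z=\pm\vartheta$, $|z|\ge1/t$, joined by an arc of radius $1/t$. This shows that $A^sS_\beta(t)$ is norm continuous on $L^p$ for $t>0$, and that
\begin{equation}\label{ML}
\|A^sS_\beta(t)\|_{p\to p}\le Ct^{\beta-1-\alpha s},\qquad t>0,\quad0\le s\le1 .
\end{equation}

\section{The linear problem}\label{S-lin}

Consider
\begin{equation}\label{EQ-L}
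\mathbb{D}_t^\alpha u+Au=g\ \text{ in }X\times(0,T),\qquad u(0)=u_0,\quad\partial_tu(0)=u_1 .
\end{equation}

\begin{definition}\label{D-lin}
Let $2\le p<\infty$ and $g\in L^q(0,T;L^p)$ for some $q>1/(\alpha-1)$. We call $u$ an $L^p$-weak solution of \eqref{EQ-L} on $[0,T]$ if it has the following properties.
\begin{itemize}
\item Regularity: $u\in C([0,T];V_{\gamma,p})\cap C^1([0,T];L^p)$.
\item Initial conditions: $u(0)=u_0$ and $\partial_tu(0)=u_1$.
\item Variational identity: $\mathbb{D}_t^\alpha(u,\varphi)+\E(u,\varphi)=(g,\varphi)$ in $\mathcal{D}'(0,T)$ for every $\varphi\in V_\gamma$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T-lin}
Let $2\le p<p_\alpha$, $u_0\in V_{\gamma,p}$, $u_1\in L^p$, and let $g$ be as above. Then the unique $L^p$-weak solution of \eqref{EQ-L} is
\begin{equation}\label{Duh}
u=S_1u_0+S_2u_1+S_\alpha*g .
\end{equation}
With $D:=\|A^\gamma u_0\|_p+\|u_1\|_p$ and $C$ independent of $T$, we have
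\begin{align}
\|A^\gamma u(t)\|_p+\|\partial_tu(t)\|_p&\le C\big(D+t^{\alpha-1-1/q}\|g\|_{L^q(0,t;L^p)}\big),\label{lin1}\\
\|A^s(S_1(t)u_0+S_2(t)u_1)\|_p&\le CD\,t^{1-\alpha s},\qquad\gamma\le s\le1 .\label{lin2}
\end{align}
\end{theorem}

\begin{proof}
The bound \eqref{lin2} follows from \eqref{ML}. Also by \eqref{ML}, the families $S_1$, $A^\gamma S_2$ and $A^{1-\gamma}S_\alpha$ are bounded on $L^p$. As $t\to0$ they converge to $I$, $0$ and $0$ on $D(A_p)$, and hence strongly. Note that $\partial_tS_1u_0=-A^{1-\gamma}S_\alpha A^\gamma u_0$. The kernels $A^\gamma S_\alpha$ and $S_\alpha'$ are $O(t^{\alpha-2})$, and $t^{\alpha-2}\in L^{q'}(0,T)$. These facts give \eqref{lin1}, the regularity and the initial conditions.

Tested with an eigenfunction of $A$, the variational identity becomes a scalar fractional differential equation. Its unique solution is the corresponding coefficient of \eqref{Duh}. The eigenfunctions span a dense subspace of $V_\gamma$, so the proof is complete.
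\end{proof}

\section{The semi-linear problem}\label{S-main}

\begin{definition}
An $L^p$-weak solution of \eqref{EQ} on $[0,T]$ is a function $u$ that satisfies Definition \ref{D-lin} with $g=f(u)$. It is global if this holds for every $T>0$.
\end{definition}

For $p=2$ this class contains the weak solutions of \cite{AGKW}. We always assume $f\in C^1(\R)$, and we use the following conditions when indicated.

\begin{itemize}
\item[(\textbf{Hf1})] $|f'(\xi)|\le C(1+|\xi|^{r-1})$ for some $r>1$ and all $\xi\in\R$.
\item[(\textbf{Hf2})] $f'(\xi)\le L$ for some $L\ge0$ and all $\xi\in\R$.
\end{itemize}

Condition (\textbf{Hf2}) does not restrict growth. It holds for $-|u|^{r-1}u$, for $u-u^3$ and for $-ue^{u^2}$. Our results are governed by the indices
\[
\ell(p):=\frac{2\theta}{p}-\frac1\alpha,\qquad
\kappa(p):=\ell(p)+\frac12-\frac1p=\frac{2\theta-1}{p}+\frac12-\frac1\alpha .
\]

\begin{theorem}\label{T-loc}
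Let $2\le p<p_\alpha$, $u_0\in V_{\gamma,p}$ and $u_1\in L^p$. Assume one of the following:
\begin{itemize}
\item[\emph{(I)}] $\ell(p)<0$;
\item[\emph{(II)}] $\ell(p)\ge0$, and $f$ satisfies \emph{(\textbf{Hf1})} with $(r-1)\ell(p)<1$.
\end{itemize}
Then \eqref{EQ} has a unique $L^p$-weak solution on a maximal interval $[0,T_{\max})$. For $T<T_{\max}$, it is bounded on $X\times[0,T]$ in case \emph{(I)}. In case \emph{(II)} it belongs to $L^{rq}(0,T;L^{pr})$ for some $q>1/(\alpha-1)$. If $T_{\max}<\infty$, then $\limsup_{t\uparrow T_{\max}}\|u(t)\|_{V_{\gamma,p}}=\infty$.
\end{theorem}

The exponent of \cite{AGKW} satisfies $(r-1)\ell(2)=1/\alpha$. So the case $p=2$ contains \cite[Theorem 4.4]{AGKW} and enlarges its range. Our main result is the next one.

\begin{theorem}\label{T-glob}
Let $2\le p<p_\alpha$, $u_0\in V_{\gamma,p}$ and $u_1\in L^p$. Let $f$ satisfy \emph{(\textbf{Hf2})}, and assume one of the following:
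\begin{itemize}
\item[\emph{(I)}] $\kappa(p)<0$;
\item[\emph{(II)}] $\kappa(p)\ge0$, and $f$ satisfies \emph{(\textbf{Hf1})} with $(r-1)\kappa(p)<1$.
\end{itemize}
Then \eqref{EQ} has a unique global $L^p$-weak solution. In case \emph{(I)} it is bounded on $X\times[0,T]$ for every $T>0$.
\end{theorem}

Since $\kappa(2)=\ell(2)$, for $p=2$ every solution given by Theorem \ref{T-loc} is global under (\textbf{Hf2}).

As functions of $\alpha\in(1,2)$, the numbers
\[
\ell(p_\alpha)=\theta\Big(1-\sin\frac{\pi\alpha}2\Big)-\frac1\alpha,\qquad
\kappa(p_\alpha)=\ell(p_\alpha)+\frac12\sin\frac{\pi\alpha}2
\]
increase strictly from negative values to $\theta-\frac12$. Their zeros are the orders $\al$ and $\ag$ of \eqref{orders}. Taking $p$ close to $p_\alpha$ gives the following statement.

\begin{corollary}\label{C}
Let $u_0\in D(A)$ with $Au_0\in L^\infty$, and let $u_1\in L^\infty$.
\begin{itemize}
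\item[\emph{(a)}] If $\alpha<\al$, then for every $f\in C^1(\R)$ problem \eqref{EQ} has a unique bounded $L^2$-weak solution on some interval $[0,T]$.
\item[\emph{(b)}] If $\alpha<\ag$ and \emph{(\textbf{Hf2})} holds, then $T$ can be taken arbitrarily large.
\item[\emph{(c)}] If $\alpha\ge\ag$ and \emph{(\textbf{Hf1})}, \emph{(\textbf{Hf2})} hold with $(r-1)\kappa(p_\alpha)<1$, then there is a unique global $L^p$-weak solution for all $p<p_\alpha$ close to $p_\alpha$.
\end{itemize}
\end{corollary}

For the uniqueness in (a), note that a bounded $L^2$-weak solution is an $L^p$-weak solution by Theorem \ref{T-lin}. Our last result shows that $\al$ is the exact threshold in (a).

\begin{theorem}\label{T-sharp}
Let $\theta>1/2$ and $\al<\alpha<2$. There are an operator $A$ satisfying \emph{(\textbf{HA})} with this value of $\theta$, and a function $u_1\in L^\infty$, with the following property. For every continuous $f$ and every $T>0$, problem \eqref{EQ} with data $(0,u_1)$ has no bounded $L^2$-weak solution on $[0,T]$.
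\end{theorem}

Consequently Theorem \ref{T-loc} is false for every $p>p_\alpha$. To see this, choose $\theta$ with $p_\alpha<2\alpha\theta<p$.

\section{Examples and concluding remarks}\label{S-ex}

Hypothesis (\textbf{HA}) is verified for the operators below in \cite[Section 5]{AGKW}.

\subsection{The case of second order elliptic operators}

Let $\Omega\subset\R^d$ be a bounded domain. Let $A=-\operatorname{div}(a\nabla\cdot)$ with Dirichlet conditions, where $a$ is symmetric, bounded, measurable and uniformly elliptic.

If $d\le2$, then $\theta$ can be taken arbitrarily close to $1/2$. Theorem \ref{T-glob}(I) with $p=2$ then applies for all $\alpha\in(1,2)$.

If $d\ge3$, then $\theta=d/4$. The critical orders, truncated to two decimals, are as follows.
\[
\begin{array}{c|cccc}
d&3&4&5&10\\\hline
\alpha_0\text{ of \cite{AGKW}}&4/3&\text{none}&\text{none}&\text{none}\\
\ag&1.63&1.52&1.45&1.32\\
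\al&1.82&1.72&1.65&1.47
\end{array}
\]
For $\alpha>\ag$, Corollary \ref{C}(c) gives global well-posedness for $f(u)=-|u|^{r-1}u$ whenever
\[
r<1+\frac{4}{(d-2)\big(1-\sin\frac{\pi\alpha}2\big)+2-\frac4\alpha}.
\]
This bound exceeds the energy-critical power $(d+2)/(d-2)$ for every $\alpha<2$.

\subsection{The case of nonlocal operators}

Consider the fractional Laplacian $(-\Delta)^s$ with zero exterior condition, or the $s$-th power of the preceding operator on a Lipschitz domain. Here $0<s<1$, and $\theta=d/(4s)$ if $d>2s$. For the Dirichlet-to-Neumann operator of a bounded Lipschitz domain in $\R^d$, $d\ge3$, one has $\theta=(d-1)/2$. When $d=3$ this gives $\theta=1$, and Corollary \ref{C}(b) applies for $\alpha\le1.52$.

\subsection{Final remarks}

One would like Corollary \ref{C}(b) to hold for all $\alpha<2$. Theorem \ref{T-sharp} shows that under (\textbf{HA}) this is false for every $\theta>1/2$. The best possible range is therefore contained in $(1,\al]$. We have not been able to decide whether (b) holds for $\ag\le\alpha\le\al$, nor whether (a) holds at $\alpha=\al$. As $\theta\to\infty$,
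\[
\ag-1\sim\frac{2}{\pi\sqrt\theta},\qquad\al-1\sim\frac{2\sqrt2}{\pi\sqrt\theta},
\]
so the range in (b) is asymptotically optimal up to a factor $\sqrt2$.

Optimality here refers to the class (\textbf{HA}). It is not claimed for a particular operator such as the Laplacian, whose sector of analyticity on $L^p$ is larger.

\section{Proofs of the local results}\label{S-loc}

We write $\ell=\ell(p)$. When (\textbf{Hf1}) holds with $(r-1)\ell<1$, we put $s_0:=\frac{2\theta}{p}(1-\frac1r)$. Then $r(\alpha s_0-1)=\alpha(r-1)\ell-1<\alpha-1$. So we can fix $s$ with
\begin{equation}\label{s}
\max\{s_0,\gamma\}<s<1,\qquad r(\alpha s-1)<\alpha-1 .
\end{equation}
By \eqref{emb}, $V_{s,p}\hookrightarrow L^{pr}$.

\begin{lemma}\label{L-cont}
Assume \emph{(\textbf{Hf1})} with $(r-1)\ell<1$, and let $Q\ge p$ satisfy $Q>2\theta(r-1)$. There is $q>1/(\alpha-1)$ with the following property. If $u$ is an $L^p$-weak solution on $[0,T]$, $T\le T_0$, and $\|u(t)\|_Q\le K$ for a.e. $t$, then $\|f(u)\|_{L^q(0,T;L^p)}\le C$. The constant depends on $K$, $T_0$ and the data, and on $f$ only through $f(0)$ and \emph{(\textbf{Hf1})}.
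\end{lemma}

\begin{proof}
If $Q\ge pr$ the claim is immediate. Otherwise put $a=2\theta(\frac1Q-\frac1{pr})>0$, and fix $s_1\in[s,1)$ with $s_1\ge2\theta(r-1)/Q$. Then $s_1-s_0\ge(r-1)a$. We write $v=e^{-tA}v+\int_0^tAe^{-\tau A}v\,d\tau$ and use \eqref{ultra} to get
\[
\|v\|_{pr}\le Ct^{-a}\|v\|_Q+Ct^{(r-1)a}\|A^{s_1}v\|_p,\qquad0<t\le1 .
\]
Choose $t^{-ra}=1+\|A^{s_1}v\|_p$. It follows that $\|f(v)\|_p\le C(1+\|A^{s_1}v\|_p)$ whenever $\|v\|_Q\le K$.

By \eqref{ML}, \eqref{Duh} and \eqref{lin2}, the function $y(t)=\|A^{s_1}u(t)\|_p$ is integrable, and
\[
y(t)\le Ct^{1-\alpha s_1}+C\int_0^t(t-\tau)^{\alpha(1-s_1)-1}(1+y(\tau))\,d\tau .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{He} yields $y(t)\le Ct^{1-\alpha s_1}$. Any $q$ with $\alpha s_1-1<1/q<\alpha-1$ then works.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-loc}}]
By Theorem \ref{T-lin}, the $L^p$-weak solutions are exactly the solutions of
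\[
u=S_1u_0+S_2u_1+S_\alpha*f(u)
\]
with $f(u)\in L^q(0,T;L^p)$ for some $q>1/(\alpha-1)$. We may always take $q$ closer to $1/(\alpha-1)$.

\textbf{Step 1}. In case (I) let $\X_T=L^\infty(X\times(0,T))$. In case (II) take $r(\alpha s-1)<1/q<\alpha-1$ and let $\X_T=L^{rq}(0,T;L^{pr})$. We claim that $S_1u_0+S_2u_1\in\X_T$. We also claim that, for some $\eta>0$, for $T\le T_0$, and for $u,v$ of norm at most $R$ in $\X_T$,
\begin{equation}\label{contr}
\|S_\alpha*g\|_{\X_T}\le CT^\eta\|g\|_{L^q(0,T;L^p)},\qquad
\|f(u)-f(v)\|_{L^q(0,T;L^p)}\le C_R\|u-v\|_{\X_T}.
\end{equation}

In case (I) this follows from \eqref{lin1}, because $V_{\gamma,p}\hookrightarrow L^\infty$.

In case (II) we have $t^{1-\alpha s}\in L^{rq}(0,T)$, so the first claim follows from \eqref{lin2}. Next, $\|S_\alpha(t)\|_{p\to pr}\le Ct^{\alpha-1-\alpha s}$. This function belongs to $L^k(0,T)$ for $\frac1k=1-\frac1q+\frac1{rq}$, because
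\[
(\alpha s-1)-\frac1{rq}<0<(\alpha-1)-\frac1q .
\]
Young's inequality gives the first estimate in \eqref{contr}. H\"older's inequality gives the second.

\textbf{Step 2}. Let $\Phi\in\X_1$. By \eqref{contr}, the map $u\mapsto\Phi+S_\alpha*f(u)$ is a contraction of the ball of radius $\|\Phi\|_{\X_1}+1$ in $\X_T$ when $T$ is small. This proves local existence.

Now let $T\le T_0$ be arbitrary, and let $u,v$ have norm at most $R$ in $\X_T$. Applying \eqref{contr} on consecutive intervals of length $\tau$, where $CC_R\tau^\eta\le1/2$, we obtain
\begin{equation}\label{stab}
u-v=S_\alpha*(f(u)-f(v))+\Phi\quad\Longrightarrow\quad\|u-v\|_{\X_T}\le C(R,T_0)\|\Phi\|_{\X_T}.
\end{equation}
Every weak solution lies in $\X_T$ by Step 1. So \eqref{stab} gives uniqueness, and there is a maximal solution.

\textbf{Step 3}. Suppose that $T_{\max}<\infty$ and that $f(u)\in L^q(0,T_{\max};L^p)$ for some $q>1/(\alpha-1)$. Apply Step 2 with
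\[
\Phi(t)=\big(S_1u_0+S_2u_1+S_\alpha*(1_{(0,T_{\max})}f(u))\big)(T_{\max}+t).
\]
This continues $u$ beyond $T_{\max}$, which is impossible.

Finally, suppose that $T_{\max}<\infty$ and that $u$ stays bounded in $V_{\gamma,p}$. In case (I), $f(u)$ is bounded. In case (II), choose $Q\ge p$ with $\ell<2\theta/Q<1/(r-1)$. Then $u$ is bounded in $L^Q$ by \eqref{emb}, and Lemma \ref{L-cont} applies. In both cases we reach the contradiction just found.
\end{proof}

\section{Proofs of the global results}\label{S-glob}

\subsection{A bilinear form in the time variable}

Fix $\lambda\ge1$ and $0<\mu<1$. We write $z=\lambda+i\omega$ and $\hat\xi(z)=\int_\R e^{-zt}\xi(t)\,dt$. In this section $d\omega$ is Lebesgue measure on $\R$ divided by $2\pi$. Let $Y$ be the space of real functions $\xi$ with $e^{-\lambda t}\xi\in H^{(1+\mu)/2}(\R)$. On $Y$ we define the real bilinear form
\[
b(\xi,\eta):=\int z^\mu\,\bar z\;\hat\xi(z)\,\overline{\hat\eta(z)}\,d\omega .
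\]
We have $|\arg(z^\mu\bar z)|\le\psi:=(1-\mu)\pi/2$. Hence the symmetric part $\langle\cdot,\cdot\rangle_Y$ of $b$ is an inner product, and
\[
\cos\psi\int|z|^{1+\mu}|\hat\xi|^2d\omega\le\|\xi\|_Y^2\le\int|z|^{1+\mu}|\hat\xi|^2d\omega .
\]
The antisymmetric part $b_a$ satisfies $|b_a(\xi,\eta)|\le\tan\psi\,\|\xi\|_Y\|\eta\|_Y$. By the Sobolev embedding, for $t,t'\le T$ with $|t-t'|\le1$,
\begin{equation}\label{hold}
|\xi(t)|\le C\|\xi\|_Y,\qquad|\xi(t)-\xi(t')|\le C|t-t'|^{\mu/2}\|\xi\|_Y .
\end{equation}

\begin{lemma}\label{L-conv}
Let $F:\R\to\R$ be Lipschitz and nondecreasing, with $F(0)=0$. If $e^{-\lambda t}\xi\in H^1(\R)$, then $b(F(\xi),\xi)\ge0$.
\end{lemma}

\begin{proof}
Note that $e^{-\lambda t}F(\xi)\in H^1(\R)$. We have $z^\mu=c_\mu\int_0^\infty(1-e^{-z\tau})\tau^{-1-\mu}d\tau$ with $c_\mu>0$. By the theorems of Fubini and Plancherel,
\[
b(F(\xi),\xi)=c_\mu\int_0^\infty\frac{I(\tau)}{\tau^{1+\mu}}\,d\tau,\qquad
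I(\tau):=\int_\R e^{-2\lambda t}\big[F(\xi(t))-F(\xi(t-\tau))\big]\xi'(t)\,dt .
\]
Let $\mathcal F$ be a primitive of $F$, and put
\[
B(\tau):=\int_\R e^{-2\lambda(t+\tau)}\Big[\mathcal F(\xi(t+\tau))-\mathcal F(\xi(t))-F(\xi(t))\big(\xi(t+\tau)-\xi(t)\big)\Big]dt .
\]
The bracket is nonnegative by convexity, and it is at most $C|\xi(t+\tau)-\xi(t)|^2$. Hence $0\le B(\tau)\le C\min\{\tau^2,1\}$. Differentiation gives $B'=-2\lambda B+I$. Integrating by parts, we obtain
\[
b(F(\xi),\xi)=c_\mu\int_0^\infty\Big(2\lambda+\frac{1+\mu}\tau\Big)\frac{B(\tau)}{\tau^{1+\mu}}\,d\tau\ge0 .\qedhere
\]
\end{proof}

For $K>0$ and $\varrho\ge0$ put $W(\varrho):=\min\{\varrho,K\}^{p-2}$ and $\chi(\varrho):=\min\{\varrho,K\}^{p/2}$. For $\xi\in Y$ put $\Psi(\xi):=W(\|\xi\|_Y)\xi$.

\begin{lemma}\label{L-SV}
Let $p\ge2$ and $1-2/p<\sin(\pi\mu/2)$. There is $c>0$, independent of $K$, such that
\[
b\big(\xi-\eta,\Psi(\xi)-\Psi(\eta)\big)\ge c\big(\chi(\|\xi\|_Y)-\chi(\|\eta\|_Y)\big)^2,\qquad\xi,\eta\in Y .
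\]
\end{lemma}

\begin{proof}
The hypothesis reads $1-2/p<\cos\psi$. Equivalently, $(p-2)^2\tan^2\psi<4(p-1)$.

Let $\zeta=\xi-\eta\ne0$. For $0\le t\le1$ put $\xi_t=\eta+t\zeta$ and $\varrho=\|\xi_t\|_Y$. Except for finitely many $t$ we have $\varrho\notin\{0,K\}$. For the other $t$, put $e=\xi_t/\varrho$. Then $\zeta=\varrho'e+\zeta^\perp$ with $\zeta^\perp$ orthogonal to $e$, and
\[
\frac d{dt}\Psi(\xi_t)=W(\varrho)(\zeta+k\varrho'e),\qquad k\in\{0,p-2\}.
\]
Since $b_a$ vanishes on the diagonal,
\[
b(\zeta,\zeta+k\varrho'e)=\|\zeta^\perp\|_Y^2+(1+k)\varrho'^2+k\varrho'\,b_a(\zeta^\perp,e)
\ge\Big(1+k-\frac{k^2}4\tan^2\psi\Big)\varrho'^2 .
\]
The last coefficient is positive for both values of $k$. Also $|\frac d{dt}\chi(\varrho)|^2\le\frac{p^2}4W(\varrho)\varrho'^2$. It remains to integrate over $[0,1]$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The a priori estimate}

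Assume the hypotheses of Theorem \ref{T-glob}. Since $\ell\le\kappa:=\kappa(p)$, they imply those of Theorem \ref{T-loc}.

Choose $\pi_n\in C^1(\R)$ with $0\le\pi_n'\le1$, equal to the identity on $[-n,n]$ and with $\pi_n'(\xi)=0$ for $|\xi|\ge n+1$. The functions $f_n:=f\circ\pi_n$ are bounded and Lipschitz. They satisfy
\[
f_n(0)=f(0),\qquad f_n'\le L,\qquad|f_n'(\xi)|\le\max_{|\eta|\le|\xi|}|f'(\eta)| .
\]
So the estimates of Section \ref{S-loc} hold for $f_n$ uniformly in $n$. Since $f_n$ is bounded, Step 3 there shows that the solution $u^n$ with nonlinearity $f_n$ is global. By \eqref{lin1}, $u^n$ and $\partial_tu^n$ grow at most polynomially in $L^p$.

Put $P:=pq_A$. Then $2\theta/P=(2\theta-1)/p>\kappa$.

\begin{proposition}\label{P}
Let $P\le Q\le\infty$ with $2\theta/Q>\kappa$, and let $T>0$. Then
\[
\sup_n\ \sup_{0\le t\le T}\|u^n(t)\|_Q<\infty .
\]
\end{proposition}

\begin{proof}
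We write $u,f$ for $u^n,f_n$. No constant below depends on $n$.

The hypothesis says that $2\theta(\frac1P-\frac1Q)<\frac{2-\alpha}{2\alpha}$. It follows that
\[
2\theta\Big(\frac1p-\frac1Q\Big)<\frac{2-\alpha}{2\alpha}+\frac1p\le\frac1\alpha .
\]
As $p<p_\alpha$, we can fix $\mu<2-\alpha$ close to $2-\alpha$, and then $0<\varepsilon<(2-\alpha-\mu)/2$, such that
\begin{equation}\label{par}
1-\frac2p<\sin\frac{\pi\mu}2,\qquad
2\theta\Big(\frac1P-\frac1Q\Big)<\frac\mu{2\alpha},\qquad
2\theta\Big(\frac1p-\frac1Q\Big)<\frac{1-\varepsilon}\alpha .
\end{equation}
Put $c_1:=\cos((\alpha+\mu-1)\pi/2)>0$, and fix $\lambda\ge1$ with $L\lambda^{-\alpha}\le c_1/2$.

\textbf{Step 1: extension to negative times.} Let $\phi(t)=e^{-t^\alpha A}u_0$ and $\bar u=\phi(1)\in D(A_p)\cap L^\infty$. Define
\[
w(t)=\begin{cases}0,&t\le-1,\\ \phi(-t)-\bar u,&-1\le t\le0,\\ u(t)-\bar u,&t\ge0,\end{cases}
\qquad F(x,\xi)=L\xi-f(\bar u(x)+\xi)+f(\bar u(x)).
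\]
Each $F(x,\cdot)$ is Lipschitz and nondecreasing, and vanishes at $0$.

By \eqref{Duh}, the Laplace transform $\hat u$ of $u$ over $(0,\infty)$ satisfies
\[
(z^\alpha+A)\hat u=z^{\alpha-1}u_0+z^{\alpha-2}u_1+\widehat{f(u)} .
\]
Adding the contribution of negative times, we obtain
\begin{equation}\label{Lap}
(z^\alpha+A)\hat w+\widehat{F(w)}=L\hat w+H,
\end{equation}
where
\[
H(z)=z^{\alpha-2}u_1-z^{\alpha-1}\int_0^1e^{zt}\phi'\,dt+\int_0^1e^{zt}\big(A\phi-f(\phi)\big)dt-\frac{e^z}z\big(A\bar u-f(\bar u)\big).
\]

Since $u_0\in V_{\gamma,p}$ and the semigroup is analytic, for $0<t\le1$ we have
\[
\|\phi'\|_p+t\|\phi''\|_p\le C,\qquad\|A\phi\|_p+t\|A\phi'\|_p\le Ct^{1-\alpha}.
\]
We also have $\|f(\phi)\|_p+t\|f'(\phi)\phi'\|_p\le Ct^{1-\alpha}$. If $\ell<0$, this is because $\phi$ is bounded in $L^\infty$. If $\ell\ge0$, it follows from \eqref{s} and the estimate $\|\phi\|_{pr}+t\|\phi'\|_{pr}\le Ct^{1-\alpha s}$.

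Suppose that a function $k$ satisfies $\|k\|_p+t\|k'\|_p\le t^{-a}$ with $0<a<1$. Splitting the integral at $t=1/|z|$ and integrating by parts gives $\|\int_0^1e^{zt}k\,dt\|_p\le C|z|^{a-1}$. We use this with $a=\varepsilon$ and with $a=\alpha-1$ to get
\begin{equation}\label{H}
\|H(z)\|_p\le C|z|^{\alpha-2+\varepsilon}.
\end{equation}
Put $h(x)^2:=\int|z|^{1+\mu-\alpha}|H(z)(x)|^2d\omega$. As $p\ge2$ and $\mu+\alpha-3+2\varepsilon<-1$, Minkowski's inequality gives $\|h\|_p\le C$.

\textbf{Step 2: the weighted energy estimate.} Both $e^{-\lambda t}w$ and $e^{-\lambda t}F(w)$ belong to $H^1(\R;L^2)=L^2(X;H^1(\R))$. Moreover $|z|^\alpha\|v\|_2+\|Av\|_2\le C\|(z^\alpha+A)v\|_2$ for $v\in D(A)$. Thus \eqref{Lap} and \eqref{H} imply
\begin{equation}\label{fin}
\int\Big(|z|^{1+\mu+\alpha}\|\hat w\|_2^2+|z|^{1+\mu-\alpha}\|A\hat w\|_2^2\Big)d\omega<\infty .
\end{equation}
We use only the finiteness of this integral. Define
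\[
N(x):=\|w(x,\cdot)\|_Y,\qquad M(x)^2:=\int|z|^{1+\mu+\alpha}|\hat w(z)(x)|^2d\omega .
\]
Then $M\in L^2$ and $N^2\le\lambda^{-\alpha}M^2$.

Multiply \eqref{Lap} by $z^\mu\bar z\,W(N)\overline{\hat w}$, integrate in $\omega$ and $x$, and take real parts. All the integrals converge absolutely, because of \eqref{fin} and because $W$ is bounded. We estimate the terms in turn.

\begin{itemize}
\item Since $\re(z^{\alpha+\mu}\bar z)\ge c_1|z|^{1+\mu+\alpha}$, the term with $z^\alpha$ is at least $c_1\int W(N)M^2dm$.

\item The term with $F$ equals $\int W(N)\,b(F(w),w)\,dm$. It is nonnegative by Lemma \ref{L-conv}.

\item By \eqref{fin} and dominated convergence, the term with $A$ is the limit as $\delta\to0$ of the same term with $A^{(\delta)}$. Write $w_x=w(x,\cdot)\in Y$. By \eqref{jump}, the term with $A^{(\delta)}$ equals
\[
\qquad\frac1{2\delta}\iint b\big(w_x-w_y,\Psi(w_x)-\Psi(w_y)\big)k_\delta\,dm\,dm+\frac1\delta\int b\big(w_x,\Psi(w_x)\big)(1-e^{-\delta A}1)\,dm .
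\]
By Lemma \ref{L-SV} this is at least $c(A^{(\delta)}\chi(N),\chi(N))$. So $\chi(N)\in V_{1/2}$, and the term with $A$ is at least $c\,\E(\chi(N),\chi(N))$.

\item The right-hand side is at most $\int W(N)(LN^2+hM)\,dm$, and $LN^2\le c_1M^2/2$.
\end{itemize}

Put $J:=\int W(N)M^2dm<\infty$, and note that $\min\{N,K\}^p\le W(N)M^2$. By the inequalities of Young and H\"older,
\[
J+\E(\chi(N),\chi(N))\le C\int W(N)h^2dm\le C\|h\|_p^2\,J^{1-2/p}.
\]
Hence the left-hand side is at most $C\|h\|_p^p$. Letting $K\to\infty$, we find $N^{p/2}\in V_{1/2}$ and $\E(N^{p/2},N^{p/2})\le C$. Lemma \ref{L-exc}(a) now provides an excessive function $\cN$ with
\begin{equation}\label{maj}
N\le\cN,\qquad\|\cN\|_P\le C .
\end{equation}

\textbf{Step 3: a pointwise inequality.} Fix $t\in[0,T]$ and put $v=|w(t)|$. Let $0\le\rho\in C_c^\infty(0,1)$ have integral $1$. For $0<\tau\le1$ put
\[
\nu=\tau^\alpha,\qquad\rho_\tau=\tau^{-1}\rho(\cdot/\tau),\qquad U=(\rho_\tau*w)(t).
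\]
For every $j$ we have $|\hat\rho_\tau(z)|\le C_j(1+\tau|z|)^{-j}$. Multiply \eqref{Lap} by $\nu e^{zt}\hat\rho_\tau(z)$ and integrate in $\omega$. This shows that $U\in D(A)$ and
\[
\nu AU+\nu\big(\rho_\tau*F(w)\big)(t)=\nu LU-\nu\int e^{zt}\hat\rho_\tau\,z^\alpha\hat w\,d\omega+h_\nu,
\qquad h_\nu:=\nu\int e^{zt}\hat\rho_\tau H\,d\omega .
\]
By \eqref{H}, $\|h_\nu\|_p\le C\tau^{1-\varepsilon}$. The Cauchy--Schwarz inequality gives
\[
\nu\Big|\int e^{zt}\hat\rho_\tau\,z^\alpha\hat w\,d\omega\Big|\le C\nu N\Big(\int|z|^{2\alpha-1-\mu}|\hat\rho_\tau|^2d\omega\Big)^{1/2}\le C\tau^{\mu/2}\cN .
\]
By \eqref{hold} we also have $\nu L|U|\le C\tau^{\mu/2}\cN$, and
\begin{equation}\label{osc}
|w(x,t')-U(x)|\le C_0\tau^{\mu/2}\cN(x)\qquad\text{for }t-\tau\le t'\le t .
\end{equation}

On the set $\{U>C_0\tau^{\mu/2}\cN\}$, the function $w(x,\cdot)$ is therefore positive throughout $[t-\tau,t]$. So $(\rho_\tau*F(w))(t)\ge0$ on this set, and there
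\[
U+\nu AU\le|U|+C\tau^{\mu/2}\cN+|h_\nu| .
\]
We apply Lemma \ref{L-exc}(b) with the excessive function $C_0\tau^{\mu/2}\cN$, and then argue in the same way for $-U$. Using \eqref{osc} with $t'=t$ and the inequality $R_\nu\cN\le\cN$, we arrive at
\begin{equation}\label{pt}
v-R_\nu v\le C\nu^{\mu/(2\alpha)}\cN+R_\nu|h_\nu|,\qquad0<\nu\le1 .
\end{equation}

\textbf{Step 4: conclusion.} We have $\frac d{d\nu}R_\nu=-\nu^{-1}R_\nu(I-R_\nu)$, and $R_\nu v\to v$ in $L^2$ as $\nu\to0$. Hence
\[
v=R_1v+\int_0^1R_\nu(v-R_\nu v)\,\frac{d\nu}\nu ,
\]
as an improper integral in $L^2$. The operators $R_\nu$ are positive, and $v\le C\cN$ by \eqref{hold}. So \eqref{pt} gives
\[
0\le v\le CR_1\cN+\int_0^1\Big(C\nu^{\mu/(2\alpha)}R_\nu\cN+R_\nu^2|h_\nu|\Big)\frac{d\nu}\nu .
\]
By \eqref{res}, \eqref{maj} and the bound on $h_\nu$,
\[
\|v\|_Q\le C+C\int_0^1\Big(\nu^{\frac\mu{2\alpha}-2\theta(\frac1P-\frac1Q)}+\nu^{\frac{1-\varepsilon}\alpha-2\theta(\frac1p-\frac1Q)}\Big)\frac{d\nu}\nu .
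\]
Both exponents are positive by \eqref{par}. Since $\bar u\in L^\infty$, the proposition follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-glob}}]
Uniqueness follows from Theorem \ref{T-loc}. Fix $T>0$.

In case (I), take $Q=\infty$ in Proposition \ref{P}. For large $n$ we have $|u^n|\le n$ on $X\times[0,T]$. Thus $u^n$ is a bounded solution of \eqref{EQ} on $[0,T]$.

In case (II), choose $Q\ge P$ with $\kappa<2\theta/Q<1/(r-1)$. Let $u$ be the maximal solution, and suppose that $T_{\max}\le T$. By Proposition \ref{P}, Lemma \ref{L-cont} and \eqref{contr}, the sequence $(u^n)$ is bounded in $\X_T$, provided $q$ is close to $1/(\alpha-1)$. For $T'<T_{\max}$ we have on $[0,T']$
\[
u^n-u=S_\alpha*\big(f_n(u^n)-f_n(u)\big)+S_\alpha*\big(f_n(u)-f(u)\big).
\]
By dominated convergence, $f_n(u)\to f(u)$ in $L^q(0,T';L^p)$. So \eqref{stab} shows that $u^n\to u$ in $\X_{T'}$. By Fatou's lemma, $\|u(t)\|_Q\le C$ for a.e. $t<T_{\max}$, with $C$ independent of $T'$. Lemma \ref{L-cont} then gives $f(u)\in L^q(0,T_{\max};L^p)$ for some $q>1/(\alpha-1)$. This contradicts Step 3 of the proof of Theorem \ref{T-loc}.
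\end{proof}

\section{Proof of the optimality of the critical order}\label{S-sharp}

The sector of \cite{LP} is known to be optimal for general submarkovian semigroups (see \cite{Vo,CD}). We need an example that also satisfies a prescribed Sobolev inequality. We build it from rescaled copies of the classical operator with constant drift.

\begin{proof}[\textbf{Proof of Theorem \ref{T-sharp}}]
\textbf{Step 1: the operator.} Let $X$ be the disjoint union of the intervals $I_n=(0,n)$, $n\ge3$. After affine changes of variable, we may regard them as disjoint subintervals of $(0,1)$. Put
\[
dm=n^{-2}e^{-2y}dy\ \text{ on }I_n,\qquad\Lambda_n=(ne^n)^{1/\theta},\qquad\E_n(v)=\Lambda_n\int_{I_n}|v'|^2dm .
\]
Let $\E(v,v)=\sum_n\E_n(v)$, defined for those $v$ that belong to $H_0^1(I_n)$ for all $n$ and for which the sum is finite. This is a Dirichlet form. On $I_n$ its operator is $A=\Lambda_n(-\partial_y^2+2\partial_y)$, with Dirichlet conditions.

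Writing $v=e^yw$, we find $\E_n(v)=\Lambda_nn^{-2}\int_0^n(w'^2+w^2)\,dy$. Therefore
\begin{equation}\label{In}
\|v\|_{L^2(I_n)}^2\le\Lambda_n^{-1}\E_n(v),\qquad\|v\|_{L^\infty(I_n)}^2\le(ne^n)^2\Lambda_n^{-1}\E_n(v).
\end{equation}
Define $q_A$ by $1-1/q_A=1/(2\theta)$. H\"older's inequality and \eqref{In} give $\|v\|_{L^{2q_A}(I_n)}^2\le\E_n(v)$. Hence $\|v\|_{2q_A}^2\le\E(v,v)$. The embedding into $L^2$ is compact, because it is compact on each $I_n$ and $\Lambda_n\to\infty$. Thus (\textbf{HA}) holds.

\textbf{Step 2: growth of the resolvent.} Since $\alpha>\al$, there is $\beta\in(\pi-\pi\alpha/2,\pi/2)$ with $\alpha\theta(1-\sin\beta)>1$. Put
\[
k=\sin\beta+i\cos\beta,\qquad\zeta=k^2-1=2\cos\beta\,e^{i(\pi-\beta)},\qquad z_n=(\Lambda_n\zeta)^{1/\alpha}.
\]
Then $\arg z_n=(\pi-\beta)/\alpha<\pi/2$. So $\re z_n=c|z_n|$ with $c>0$.

The functions $e^{(1\pm k)y}$ are annihilated by $-\partial_y^2+2\partial_y+\zeta$. Let $\chi_0$ be a smooth function that vanishes near $0$ and equals $1$ for $y\ge1$. On $I_n$ put
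\[
v_n(y)=\chi_0(y)\,e^y\big(e^{-ky}-e^{k(y-2n)}\big).
\]
This function vanishes at both endpoints. The function $(z_n^\alpha+A)v_n$ is supported in $[0,1]$ and bounded by $C\Lambda_n$. On the other hand, $|v_n(n-1)|\ge ce^{(1-\sin\beta)n}$.

Let $\varrho_n<\infty$ be the norm of $(z_n^\alpha+A)^{-1}$ on $L^\infty(I_n)$. We have shown that $\varrho_n\ge c\Lambda_n^{-1}e^{(1-\sin\beta)n}$. Consequently
\begin{equation}\label{grow}
|z_n|^{\alpha-1}\varrho_n\ge c\,(ne^n)^{-1/(\alpha\theta)}e^{(1-\sin\beta)n}\longrightarrow\infty .
\end{equation}
By taking real or imaginary parts on each $I_n$, we can choose a real function $u_1$ with $|u_1|\le1$ such that $\|(z_n^\alpha+A)^{-1}u_1\|_{L^\infty(I_n)}\ge\varrho_n/3$ for all $n$.

\textbf{Step 3: there is no bounded solution.} Suppose that $u$ is a bounded $L^2$-weak solution on $[0,T]$ with data $(0,u_1)$. Then $g=1_{(0,T)}f(u)$ is bounded. We extend $u$ to all $t>0$ by the formula $u=S_2u_1+S_\alpha*g$.

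By \eqref{lin1} with $p=2$ and by \eqref{In}, we have $\|u(t)\|_{L^\infty(I_n)}\le Cne^n(1+t)$ for all $t$. Since $|z_n|$ grows exponentially in $n$,
\[
\|\hat u(z_n)\|_{L^\infty(I_n)}\le\frac C{|z_n|}+Cne^ne^{-c|z_n|T}\le\frac C{|z_n|}.
\]
But $\hat u(z_n)=(z_n^\alpha+A)^{-1}\big(z_n^{\alpha-2}u_1+\hat g(z_n)\big)$, and $\|\hat g(z_n)\|_\infty\le C/|z_n|$. Hence, for large $n$,
\[
\|\hat u(z_n)\|_{L^\infty(I_n)}\ge\varrho_n\Big(\frac13|z_n|^{\alpha-2}-\frac C{|z_n|}\Big)\ge\frac14\varrho_n|z_n|^{\alpha-2}.
\]
It follows that $|z_n|^{\alpha-1}\varrho_n$ is bounded. This contradicts \eqref{grow}.
\end{proof}

\end{document}
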